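\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[english]{babel}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb R}
\def\cC{\mathcal C}
\def\div{\operatorname{div}}
\def\Div{\operatorname{Div}}
\def\supp{\operatorname{supp}}
\def\Exp{\operatorname{Exp}}
\def\ez{\epsilon}

\title{\sc Linear transport equations for $BV$ vector fields:\\
sharp one-sided conditions on the divergence
\footnotetext{\hspace{-0.35cm}
2020 \emph{Mathematics Subject Classification}. Primary 35F10; Secondary 35Q49, 34A12.
\endgraf
{\it Key words and phrases}. transport equation, uniqueness, divergence, Osgood condition, $BMO$, $BV$ vector fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how far the boundedness of the divergence can be relaxed in the Cauchy problem for $\partial_tu+b\cdot\nabla u=0$, with bounded data and $b\in L^1(0,T;BV_{loc})$. Under the DiPerna--Lions growth condition, well-posedness follows from a uniqueness property of one scalar ODE built from the positive part of the divergence. The negative part is arbitrary, and may be singular. The criterion gives necessary and sufficient conditions among rearrangement invariant spaces, among Orlicz spaces $L^P$, where it reads
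$$\int^\infty\frac{\log P(s)}{s^2}\,ds=\infty,$$
and for the growth of the divergence at infinity. We show that $\div b\in BMO$ does not imply uniqueness when $n\ge2$, which answers a question of Clop, Jiang, Mateu and Orobitg. Finally, with no assumption on the growth of $b$ or on the size of its divergence, we prove that well-posedness is equivalent to the existence of a regular backward flow.
\end{abstract}

\section{Introduction}

\noindent
The subject of this paper is the Cauchy problem
\begin{equation}\label{tran}
\begin{cases}
\partial_tu+b\cdot\nabla u=0&(0,T)\times\R^n,\\
u(0,\cdot)=u_0&\R^n,
\end{cases}
\end{equation}
for $u_0\in L^\infty$ and $b\in L^1(0,T;BV_{loc})$. The distributional divergence of such a field is a measure. We split it into absolutely continuous and singular parts,
$$\Div b(t)=\div b(t)\,dx+\Div^sb(t).$$
When $\Div^sb=0$, a bounded function $u$ is a \emph{weak solution} of \eqref{tran} if
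$$\int_{\R^n}u_0\,\varphi(0,\cdot)\,dx+\int_0^T\!\!\int_{\R^n}u\,(\partial_t\varphi+b\cdot\nabla\varphi+\varphi\div b)\,dx\,dt=0$$
for all $\varphi\in C_c^\infty([0,T)\times\R^n)$. The problem is \emph{well posed} if every $u_0\in L^\infty$ has exactly one bounded solution.

\medskip\noindent
For a smooth field with bounded derivatives the solution is $u(t,x)=u_0(X(0,t,x))$, where
\begin{equation}\label{ode}
\partial_sX(s,t,x)=b(s,X(s,t,x)),\qquad X(t,t,x)=x.
\end{equation}
DiPerna and Lions \cite{dl89} proved well-posedness for Sobolev fields with $\Div b\in L^1(0,T;L^\infty)$ and
\begin{equation}\label{growth}
\frac{|b(t,x)|}{1+|x|}\in L^1(0,T;L^1)+L^1(0,T;L^\infty),
\end{equation}
and Ambrosio \cite{a04} extended their theory to $BV$ fields. Exponentially integrable divergence was treated by Desjardins \cite{d96}, compactly supported $BMO$ divergence by Mucha \cite{mu10}, and divergence in $L^\infty+(BMO\cap L^1)$ by Colombo, Crippa and Spirito \cite{ccs,ccs2}. Clop, Jiang, Mateu and Orobitg \cite{cjmo} obtained well-posedness under \eqref{growth} and
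\begin{equation}\label{cjmo}
\Div b\in L^1(0,T;L^\infty)+L^1\left(0,T;\Exp\left(\frac L{\log L}\right)\right).
\end{equation}
They also allowed finitely many iterated logarithms, and showed that $\log L$ cannot be replaced by $\log^\gamma L$ with $\gamma>1$. In \cite{cjmo2} they gave a Gaussian version and constructed flows when
\begin{equation}\label{loggrowth}
\frac{|b(t,x)|}{1+|x|\log^+|x|}\in L^1(0,T;L^\infty),\qquad\log^+:=\max\{1,\log\}.
\end{equation}
Ambrosio, Nicolussi Golo and Serra Cassano \cite{ans} found an Orlicz condition of Osgood type, imposed on the full gradient $Db$, which yields a classical flow.

\medskip\noindent
In another direction, Bianchini and Bonicatto \cite{bb20} proved that nearly incompressible $BV$ fields have the renormalization property. Lions and Seeger \cite{ls24} treated one-sided Lipschitz fields, and asked for a theory of $BV$ fields whose divergence is a measure bounded on one side only. The recent preprint \cite{abrv} of Ambrosio, Bianchini, Renzi and Vitillaro studies non-branching of flows and nonnegative solutions of the continuity equation under one-sided assumptions, and revisits the chain rule of \cite{bb20}.

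\medskip\noindent
Our aim is to find the exact condition that should replace \eqref{cjmo}. There are three issues: the local integrability threshold, the role of the negative part of the divergence, and the behaviour at infinity. The last one includes the question, left open in \cite{cjmo}, of whether $\Div b\in L^1(0,T;BMO)$ suffices without a restriction on the support.

\medskip\noindent
Since we do not want to restrict the negative part, we need a notion of solution when
\begin{equation}\label{sing}
\Div^sb(t)\le0\quad\text{for a.e. }t.
\end{equation}
We call a bounded $p\ge0$ a \emph{subsolution} with datum $0\le p_0\in L^\infty$ if
\begin{equation}\label{sub}
\int_{\R^n}p_0\,\varphi(0,\cdot)\,dx+\int_0^T\!\!\int_{\R^n}p\,(\partial_t\varphi+b\cdot\nabla\varphi+\varphi\div b)\,dx\,dt\ge0
\end{equation}
for all $0\le\varphi\in C_c^\infty([0,T)\times\R^n)$. Note that \eqref{sing} says exactly that $1$ is a subsolution with datum $1$. A bounded $u$ is a \emph{solution} of \eqref{tran} if $\beta(u)$ is a subsolution with datum $\beta(u_0)$ for every continuous $\beta\ge0$. When $\Div^sb=0$, \emph{solutions and bounded weak solutions are the same thing}; see Section \ref{prelim}.

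\medskip\noindent
The relevant quantity turns out to be
$$\omega_b(t,m)=\sup\left\{\Div b(t)(E):\ E\subset B(0,e^{1/m})\text{ Borel},\ |E|\le m\right\}.$$
We say that $\omega:(0,T)\times(0,\infty)\to[0,\infty]$ is a \emph{Kamke function} if for each $\ez>0$ there is an absolutely continuous $m:[0,T]\to(0,\ez)$ with $m'(t)\ge\omega(t,m(t))$ a.e.

\begin{thm}\label{main}
Let $b\in L^1(0,T;BV_{loc})$ satisfy \eqref{growth}, and assume that $\omega_b$ is a Kamke function. Then \eqref{sing} holds, the problem \eqref{tran} is well posed, and its solution is the strong $L^1_{loc}$ limit of the solutions of the mollified problems. This applies in particular if
\begin{equation}\label{osgood}
\omega_b(t,m)\le\kappa(t)\,m\,\Theta(1/m)\quad(0<m\le1),\qquad\int_1^\infty\frac{d\tau}{\tau\,\Theta(\tau)}=\infty,
\end{equation}
for some $\kappa\in L^1(0,T)$ and some nondecreasing $\Theta:[1,\infty)\to(0,\infty)$.
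\end{thm}

\begin{rem}
Condition \eqref{cjmo} gives \eqref{osgood} with $\Theta(\tau)=\log^+\tau\,\log^+\log^+\tau$. One may also take for $\Theta$ the product of all the iterates of $\log^+$, because the integral between consecutive terms of $1,e,e^e,\dots$ then equals $1$. This choice covers all the iterated logarithm classes of \cite{cjmo} at once, and allows an extra term of size $\log\log|x|$ at infinity.
\end{rem}

\begin{rem}\label{reaction}
If moreover $\Div^sb=0$, then bounded weak solutions of $\partial_tu+b\cdot\nabla u+cu=f$ are unique for arbitrary $c,f\in L^1(0,T;L^1_{loc})$. This includes the continuity equation.
\end{rem}

\noindent
Here are three concrete cases. The function spaces are described in Section \ref{prelim}.

\begin{coro}\label{scales}
Let $b\in L^1(0,T;BV_{loc})$ satisfy \eqref{growth} and $\Div b\le F\,dx$. Then \eqref{tran} is well posed in each of the following cases.
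\begin{itemize}
\item[(a)] $F\in L^1(0,T;L^\infty)+L^1(0,T;Y)$, where $Y$ is a rearrangement invariant space whose fundamental function satisfies $\displaystyle\int_0^1\frac{\phi_Y(m)}m\,dm=\infty$.
\item[(b)] $F\in L^1(0,T;L^\infty)+L^1(0,T;L^P)$, where $\displaystyle\int_1^\infty\frac{\log P(s)}{s^2}\,ds=\infty$.
\item[(c)] $F=\kappa(t)h(|x|)$, where $\kappa\in L^1(0,T)$, $h>0$ is nondecreasing, and $\displaystyle\int_e^\infty\frac{dr}{r\log r\,h(r)}=\infty$.
\end{itemize}
If \eqref{loggrowth} is assumed instead of \eqref{growth}, it is enough that $F\chi_{B(0,R)}$ satisfy (a) or (b) for each $R>0$.
\end{coro}

\noindent
The proof of Theorem \ref{main} has two parts. The first is an estimate for subsolutions, in which the radius of the cutoff is tied to the barrier $m(t)$ (Proposition \ref{estimate}). When $\Div^sb=0$, this estimate and Ambrosio's renormalization theorem already give uniqueness. The second is a chain rule inequality which handles the singular part (Lemma \ref{chain}). It belongs to the circle of results of \cite{adm,bb20,abrv}, and we give a short direct proof. We claim no priority for the case in which $\Div b$ is bounded above, or for the non-crossing of trajectories that follows from the chain rule.

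\medskip\noindent
The same estimate gives an optimal form of the stability bound of \cite[Theorem 5]{cjmo}, with no smallness assumption.

\begin{thm}\label{quant}
Let $b\in L^1(0,T;BV_{loc})$ satisfy \eqref{growth} and $\Div b\le F\,dx$, where $0\le F\in L^1(0,T;Y)$ and $Y$ is any rearrangement invariant space. Let $1\le r<\infty$, and let $u$ be a solution of \eqref{tran} with $|u|,|u_0|\le1$ and $u_0\in L^r$. Then, for a.e. $t$, $u(t)\in L^r$ and
$$\int_{\|u_0\|_{L^r}^r}^{\|u(t)\|_{L^r}^r}\frac{\phi_Y(m)}m\,dm\le\int_0^t\|F(s)\|_Y\,ds.$$
For every $Y$, equality is attained by a nontrivial example.
\end{thm}

\noindent
A condition on the size of the divergence can only be necessary for a class of fields. For an individual field there is also an exact criterion. Given $t\in(0,T]$, we call a Borel map $X(\cdot,t,\cdot):[0,t]\times\R^n\to\R^n$ a \emph{regular backward flow} from time $t$ if
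\begin{itemize}
\item[(i)] for a.e. $x$, the curve $X(\cdot,t,x)$ is an absolutely continuous solution of \eqref{ode};
\item[(ii)] up to a null set, $\R^n$ is a countable union of Borel sets $A_k$ such that $X(s,t,\cdot)_\sharp(\chi_{A_k}dx)\le C_k\,dx$ for all $s\in[0,t]$.
\end{itemize}

\begin{thm}\label{flow}
Let $b\in L^1(0,T;BV_{loc})$ satisfy \eqref{sing}. Then \eqref{tran} is well posed if and only if there is a regular backward flow from every time $t\in(0,T]$. In that case the flows are unique and, for a.e. $t$,
$$u(t,x)=u_0(X(0,t,x))\quad\text{for a.e. }x.$$
Otherwise, there is a set $N$ of positive measure such that $\chi_N$ is a solution with zero datum.
\end{thm}

\noindent
In particular, flows exist under the hypotheses of Theorem \ref{main}. This includes the $L^1(0,T;L^1)$ part of \eqref{growth}, which is not covered by the construction in \cite{cjmo2}.

\medskip\noindent
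We turn to optimality. None of the integral conditions above can be weakened.

\begin{thm}\label{counter}
In each of the following cases there is a field $b\in L^1(0,T;W^{1,1}_{loc})$, satisfying \eqref{growth} and the stated properties, for which \eqref{tran} has a nonzero bounded weak solution with $u_0=0$.
\begin{itemize}
\item[(i)] Let $\omega:(0,T)\times(0,\infty)\to[0,\infty)$ be integrable in $t$, with $\omega(t,m)$ nondecreasing and $\omega(t,m)/m$ nonincreasing in $m$. If $\omega$ is not a Kamke function, one can take $b$ compactly supported with $\omega_b\le\omega$.
\item[(ii)] If the integral in Corollary \ref{scales}(a) converges, one can take $b$ bounded and compactly supported, with $|\nabla b|\in L^1(0,T;Y)$.
\item[(iii)] If the integral in Corollary \ref{scales}(b) converges, one can take $b$ autonomous, continuous and compactly supported, with $|\nabla b|\in L^P$.
\item[(iv)] If $n\ge2$ and the integral in Corollary \ref{scales}(c) converges, one can take $b$ autonomous and $C^\infty$, with
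$$\frac{|b|}{1+|x|}\in L^1(\R^n),\qquad|\div b|\le h(|x|),\qquad\div b\in BMO(\R^n).$$
\end{itemize}
\end{thm}

\noindent
Weak solutions exist for these fields \cite[Proposition II.1]{dl89}, so every bounded datum has infinitely many. Part (iv) with $h(r)=\log(e+r)$ answers the question of \cite{cjmo} in the negative.

\begin{coro}\label{bmo}
Let $b\in L^1(0,T;BV_{loc})$ and $\Div b\in L^1(0,T;BMO)$. If $n=1$, or if \eqref{loggrowth} holds, then \eqref{tran} is well posed. If $n\ge2$, uniqueness may fail under \eqref{growth}, even for a smooth autonomous field.
\end{coro}

\noindent
For Sobolev fields, the positive half can also be deduced from \cite{cjmo2}.

\medskip\noindent
Section \ref{prelim} contains the preliminaries and Section \ref{secchain} the chain rule. Theorem \ref{main} and its consequences are proved in Section \ref{secmain}. Sections \ref{secstab}, \ref{secflow} and \ref{seccounter} contain the proofs of Theorems \ref{quant}, \ref{flow} and \ref{counter}. The value of a constant $C$ may change at each occurrence.

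\section{Function spaces and subsolutions}\label{prelim}

\noindent
By a rearrangement invariant space we mean a rearrangement invariant Banach function space $Y$ on $\R^n$, as in \cite[Chapter 2]{bs88}. Its fundamental function is $\phi_Y(m)=\|\chi_E\|_Y$, where $|E|=m$. It is positive, continuous and nondecreasing on $(0,\infty)$, and H\"older's inequality gives
\begin{equation}\label{holder}
\int_E|f|\,dx\le\|f\|_Y\,\frac m{\phi_Y(m)}\qquad\text{if }|E|\le m.
\end{equation}
Throughout, $P$ is an increasing homeomorphism of $[0,\infty)$ which is convex on some half line $[s_0,\infty)$, and $\|f\|_{L^P}=\inf\{\lambda>0:\int P(|f|/\lambda)\,dx\le1\}$. The space $\Exp(\frac L{\log L})$ corresponds to $P(s)=e^{s/\log^+s}-1$. Jensen's inequality, applied to $\max\{s_0,|f|/\lambda\}$ on a set of measure $m$, gives
\begin{equation}\label{jensen}
\int_E|f|\,dx\le\|f\|_{L^P}\,m\,P^{-1}\big(P(s_0)+1/m\big)\qquad\text{if }|E|\le m.
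\end{equation}
Also, by Fubini's theorem,
\begin{equation}\label{fubini}
\int_1^\infty\frac{d\tau}{\tau P^{-1}(\tau)}=\int_{P^{-1}(1)}^\infty\frac{\log P(s)}{s^2}\,ds.
\end{equation}
We will use the following form of the bathtub principle.

\begin{lem}\label{bathtub}
Let $\Omega\subset\R^n$ be bounded and measurable, $f\in L^1(\Omega)$ and $m>0$. Suppose that $\int_Ef\le a$ whenever $E\subset\Omega$ and $|E|\le m$. Then, for $0\le v\le1$,
$$\int_\Omega fv\,dx\le a\max\Big\{1,\frac1m\int_\Omega v\,dx\Big\}.$$
\end{lem}
\begin{proof}
After dividing $v$ by the maximum, we may assume $\int v\le m$. Let $\tau\ge0$ be the least number with $|\{f>\tau\}|\le m$. If $\tau=0$, put $E=\{f>0\}$. Otherwise choose $E$ of measure $m$ between $\{f>\tau\}$ and $\{f\ge\tau\}$. In both cases $\int fv\le\int(f-\tau)^++\tau m=\int_Ef$.
\end{proof}

\noindent
Ambrosio's renormalization theorem \cite[Theorem 3.5]{a04} states the following. Let $b\in L^1(0,T;BV_{loc})$ with $\Div^sb=0$, and let $u$ be a bounded weak solution of $\partial_tu+b\cdot\nabla u=f\in L^1(0,T;L^1_{loc})$ with datum $u_0$. Then, for $\beta\in C^1(\R)$, $\beta(u)$ is a weak solution with right-hand side $\beta'(u)f$ and datum $\beta(u_0)$. (The datum is included by extending $b$ by $0$ and $u$ by $u_0$ to negative times.) By uniform approximation of $\beta$, bounded weak solutions of \eqref{tran} are therefore solutions. The converse follows by taking $\beta(s)=(C\pm s)^+$ with $C$ large.

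\medskip\noindent
We write
$$\cC p=\partial_tp+\Div(bp),$$
so that a subsolution satisfies $\cC p\le p\div b$. More generally, let $p\ge0$ be bounded and satisfy \eqref{sub} with $\div b$ replaced by some $c\in L^1(0,T;L^1_{loc})$. For $0\le\phi\in C_c^\infty(\R^n)$, the function $t\mapsto\int p\phi\,dx$ agrees a.e. with an absolutely continuous function minus a nondecreasing one. Hence $p$ has an essential weak-$*$ limit from the left at each $t\in(0,T]$. We denote it by $p(t)$, and put $p(0)=p_0$. These traces agree with the slices of $p$ for a.e. $t$, and they preserve a.e. inequalities. For $0\le s<t\le T$ they satisfy
\begin{equation}\label{ineq}
\int_{\R^n}p(t)\varphi(t)\,dx-\int_{\R^n}p(s)\varphi(s)\,dx\le\int_s^t\!\!\int_{\R^n}p\,(\partial_t\varphi+b\cdot\nabla\varphi+c\,\varphi)
\end{equation}
for all $0\le\varphi\in C_c^\infty(\R^{1+n})$. By mollification, \eqref{ineq} extends to continuous $\varphi\ge0$ with bounded support, $\nabla\varphi$ continuous and $\partial_t\varphi\in L^1$.

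\medskip\noindent
Finally, let $b_k$ be the space-time mollification of $b$ (extended by zero) at scale $1/k$, multiplied by a smooth cutoff equal to $1$ on $B(0,k)$. Let $X_k$ be its flow. Under \eqref{sing},
\begin{equation}\label{approx}
b_k\to b\quad\text{and}\quad(\div b_k-\div b)^+\to0\qquad\text{in }L^1(0,T;L^1_{loc}).
\end{equation}
The solution of the \emph{mollified problem} is $u_k(t,x)=u_0(X_k(0,t,x))$.

\section{A chain rule for $BV$ vector fields}\label{secchain}

\noindent
In the two lemmas of this section $b\in L^1_{loc}(\R;BV_{loc})$ is arbitrary, and $Db$ denotes the measure $Db(t)\,dt$ on $\R^{1+n}$. We fix $\delta\in(0,1)$, measurable $p,q:\R^{1+n}\to[\delta,1/\delta]$, and $f,g\in L^1_{loc}(\R^{1+n})$ such that
$$\cC p\le f,\qquad\cC q\le g$$
in the sense of distributions. In particular $\cC p$ and $\cC q$ are Radon measures. We put
$$H=\frac{pq}{p+q},\qquad H_p=\frac{q^2}{(p+q)^2},\qquad H_q=\frac{p^2}{(p+q)^2}.$$
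Thus $H_p,H_q\in[0,1]$ are the partial derivatives of $H$, and $pH_p+qH_q=H$.

\medskip\noindent
The first lemma bounds $\cC H$ without using the entry $D_1b_1$. The idea is to regularize in the variable $x_1$ with respect to the mass $p+q$ rather than to length. Mass coordinates are classical in dimension one \cite{bj98}. Anisotropic kernels are used in \cite{a04}, and one entry of $Db$ is also treated separately in \cite{bb20}.

\begin{lem}\label{oneentry}
Let $\Lambda=\sum_{(i,j)\ne(1,1)}|D_jb_i|$. Then $\cC H\le f^++g^++C\Lambda$, where $C$ depends only on $n$ and $\delta$.
\end{lem}
\begin{proof}
Fix $0\le\varphi\in C_c^\infty(\R^{1+n})$. Take smooth cutoffs with $\chi_1=1$ near $\supp\varphi$ and $\chi_2=1$ near $\supp\chi_1$. Replace $b$, $p$, $q$ by $\chi_2b$, $1+\chi_1(p-1)$, $1+\chi_1(q-1)$. Then $b$, $p-1$ and $q-1$ have compact support, and $\sigma^p:=\cC p$, $\sigma^q:=\cC q$ are finite measures. Nothing has changed near $\supp\varphi$.

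Below, $C$ depends only on $n$ and $\delta$, while the constants in $O(\cdot)$ may depend on everything except $\ez$. Primes refer to the components $2,\dots,n$, and integrals are over $\R^{1+n}$.

\medskip\noindent
{\bf Step 1: Mollification.} Let $\varrho_\ez$ be a standard mollifier on $\R^{1+n}$, rescaled so that it is supported in the box
$$|t|\le h_\ez,\qquad|x_1|\le\ez^2,\qquad|x'|\le\ez.$$
Here $h_\ez\le\ez$ is so small that time translations by at most $2h_\ez$ change $b$ by at most $\ez^2$ in $L^1$. Note that $\int|\nabla'\varrho_\ez|\le C/\ez$. Put $K=\|\nabla\varphi\|_\infty/\delta$ and $\psi=\varphi+K\ez$. If $z,w$ lie in the box, then moving one variable at a time gives
\begin{equation}\label{incr}
\int\psi\,|b(\cdot-w)-b(\cdot-z)|\le C\ez\int\varphi\,d\Lambda+O(\ez^2).
\end{equation}
Indeed, the increments in $t$ and $x_1$ contribute $O(\ez^2)$, and those in $x'$ involve only $D_jb$ with $j\ge2$.

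Let $a$, $p_\ez$, $q_\ez$ be the convolutions of $b$, $p$, $q$ with $\varrho_\ez$, and write $\cC_av=\partial_tv+\div(av)$. Then
$$\cC_ap_\ez=\sigma^p*\varrho_\ez+\div E^p,\qquad E^p=a\,p_\ez-(bp)*\varrho_\ez.$$
We have
\begin{align*}
E^p&=\iint\big(b(\cdot-w)-b(\cdot-z)\big)\,p(\cdot-z)\,\varrho_\ez(z)\varrho_\ez(w)\,dz\,dw,\\
\div'(E^p)'&=p_\ez\div'a'+\iint\big(b'(\cdot-w)-b'(\cdot-z)\big)\cdot\nabla'\varrho_\ez(z)\,p(\cdot-z)\,\varrho_\ez(w)\,dz\,dw.
\end{align*}
Since $|\nabla a'|\le\Lambda*\varrho_\ez$, we get from \eqref{incr} that
\begin{equation}\label{errors}
\int\psi\Big(\ez^{-1}|E^p|+|\div'(E^p)'|+|\nabla a'|\Big)\le C\int\varphi\,d\Lambda+O(\ez).
\end{equation}
The same holds for $q$.

\medskip\noindent
{\bf Step 2: Two ODEs.} Put $\rho=p_\ez+q_\ez\in[2\delta,2/\delta]$. For smooth bounded $G$, the equation $\pm\ez\partial_1v+\rho v=G$ has a unique bounded solution,
\begin{equation}\label{kernel}
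v(t,x)=\int_0^\infty G(t,x\mp\ez se_1)\exp\Big(-\int_0^s\rho(t,x\mp\ez re_1)\,dr\Big)ds.
\end{equation}
This is an average of $G/\rho$ with respect to a probability density in $s$ which is bounded by $Ce^{-2\delta s}$. Let $U$ and $Z$ be the bounded solutions of
$$\ez\partial_1U+\rho U=p_\ez,\qquad-\ez\partial_1Z+\rho Z=\varphi\,q_\ez.$$
By \eqref{kernel}, they are smooth with bounded derivatives, $0\le U\le1$ and $Z\ge0$. By the continuity of translations and dominated convergence in $s$, $U\to p/(p+q)$ in $L^1_{loc}$ as $\ez\to0$.

The first equation gives $|\partial_1U|\le C/\ez$. Differentiating it in $x'$, and using $|\nabla'p_\ez|+|\nabla'q_\ez|\le C/\ez$, gives $|\nabla'U|\le C/\ez$. The function $Z-\varphi$ solves the second equation with right-hand side $\ez\partial_1\varphi-\varphi p_\ez$. Hence $Z\le\psi$, and then $\ez|\partial_1Z|\le C\psi$. It follows that the functions
$$\alpha_p=Z(1-U),\qquad\alpha_q=U(\varphi-Z)$$
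both satisfy
\begin{equation}\label{alpha}
-K\ez\le\alpha\le\psi,\qquad\ez|\partial_1\alpha|\le C\psi.
\end{equation}

\medskip\noindent
{\bf Step 3: An identity.} Let $W=\partial_tU+a\cdot\nabla U$. Then $\cC_a(vU)=U\,\cC_av+vW$ for every smooth $v$, and
$$\cC_a(\partial_1U)=\partial_1W-\partial_1a\cdot\nabla U+\div a\,\partial_1U=\partial_1W-\partial_1a'\cdot\nabla'U+\div'a'\,\partial_1U.$$
The terms containing $\partial_1a_1$ have cancelled. Applying $\cC_a$ to the equation for $U$, we find
$$\ez\partial_1W+\rho W=(1-U)\,\cC_ap_\ez-U\,\cC_aq_\ez+R,\qquad R=\ez\big(\partial_1a'\cdot\nabla'U-\div'a'\,\partial_1U\big),$$
where $|R|\le C|\nabla a'|$ by Step 2.

For very negative $x_1$ we have $U=1/2$, and so $W=0$. The function $Z$ vanishes for large $x_1$ and for large $|(t,x')|$. Hence $ZW$ has compact support, and
$$\int\varphi\,q_\ez W=\int(\rho Z-\ez\partial_1Z)W=\int Z(\ez\partial_1W+\rho W).$$
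Therefore
\begin{equation}\label{identity}
\int\varphi\,\cC_a(q_\ez U)=\int\big(\alpha_p\,\cC_ap_\ez+\alpha_q\,\cC_aq_\ez+ZR\big).
\end{equation}

\medskip\noindent
{\bf Step 4: The limit.} By \eqref{errors} and \eqref{alpha},
\begin{align*}
\int\alpha_p\,\cC_ap_\ez&=\int\big(\alpha_p\,(\sigma^p*\varrho_\ez)-\partial_1\alpha_p\,E^p_1+\alpha_p\div'(E^p)'\big)\\
&\le\int\varphi\,d(\sigma^p)^++C\int\varphi\,d\Lambda+O(\ez).
\end{align*}
The same bound holds for $q$, and $\int ZR\le C\int\varphi\,d\Lambda+O(\ez)$. The left-hand side of \eqref{identity} equals $-\int q_\ez U(\partial_t\varphi+a\cdot\nabla\varphi)$, which tends to $\langle\cC H,\varphi\rangle$. Since $(\sigma^p)^+\le f^+$ and $(\sigma^q)^+\le g^+$ near $\supp\varphi$, the lemma follows.
\end{proof}

\noindent
We now combine this with the usual commutator estimate \cite{dl89,a04,adm} and with Alberti's theorem \cite{al93}. The latter says that, for $v\in BV_{loc}(\R^n;\R^n)$, the density of $D^sv$ with respect to $|D^sv|$ has rank one $|D^sv|$-a.e.

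\begin{lem}\label{chain}
We have $\cC H\le H_pf+H_qg$.
\end{lem}
\begin{proof}
{\bf Step 1.} Let $\mu=\cC H-H_pf-H_qg$. We first show that $\mu\le C|D^sb|$. This time we mollify only in $x$, with $\varrho_\ez=\ez^{-n}\varrho(\cdot/\ez)$. Then
$$\partial_tp_\ez+b\cdot\nabla p_\ez\le f_\ez+r^p_\ez,\qquad r^p_\ez=\int_{\R^n}p(t,x-\ez z)\,\frac{b(t,x)-b(t,x-\ez z)}\ez\cdot\nabla\varrho(z)\,dz.$$
The difference quotient is the convolution of $Db\,z$ with the uniform probability measure on the segment $[0,\ez z]$. Split $Db$ into its absolutely continuous and singular parts, and use $\int Mz\cdot\nabla\varrho\,dz=-\operatorname{tr}M$. The first part contributes to $r^p_\ez$ a term which tends to $-p\div b$ in $L^1_{loc}$. The second contributes a term $s_\ez$ with
$$\limsup_{\ez\to0}\int\varphi|s_\ez|\le C\int\varphi\,d|D^sb|\qquad\text{for }0\le\varphi\in C_c(\R^{1+n}).$$
The same holds for $q$.

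The distributions $\partial_tp_\ez$ and $\partial_tq_\ez$ are bounded above by $L^1_{loc}$ functions, and $H$ is smooth and nondecreasing in each variable. A further mollification in $t$ therefore justifies the inequality
$$\cC H(p_\ez,q_\ez)\le H_p(p_\ez,q_\ez)(f_\ez+r_\ez^p)+H_q(p_\ez,q_\ez)(g_\ez+r^q_\ez)+H(p_\ez,q_\ez)\Div b.$$
Let $\ez\to0$. The terms with $\div b$ cancel because $pH_p+qH_q=H$, and we obtain $\mu\le C|D^sb|$.

\medskip\noindent
{\bf Step 2.} By Step 1, $\mu$ is a Radon measure and $\mu^+=\theta|D^sb|$ for some bounded $\theta\ge0$. Write $D^sb=M|D^sb|$. Given an invertible matrix $A$, apply Lemma \ref{oneentry} to the field $Ab(t,A^{-1}y)$ and the functions $p(t,A^{-1}y)$, $q(t,A^{-1}y)$. The constant does not depend on $A$. Changing variables back and taking singular parts, we get
$$\theta\le C\sum_{(i,j)\ne(1,1)}\big|(AMA^{-1})_{ij}\big|\qquad|D^sb|\text{-a.e.}$$
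Outside one $|D^sb|$-null set this holds for all rational $A$, and hence for all $A$. By Alberti's theorem, applied for a.e. $t$, $M$ has rank one $|D^sb|$-a.e. If $\operatorname{tr}M\ne0$, then $M$ is similar to $(\operatorname{tr}M)\,e_1\otimes e_1$. If $\operatorname{tr}M=0$, it is similar to $\lambda\,e_1\otimes e_2$ for every $\lambda>0$. In both cases $\theta=0$.
\end{proof}

\begin{rem}
Suppose that $\rho$ is bounded between two positive constants, $|u|\le1$, and $\cC\rho=\cC(\rho u)=0$. Lemma \ref{chain} with $p,q=\rho(2\pm u)$, applied in both directions of time, gives $\cC(\rho u^2)=0$. This is the renormalization of nearly incompressible fields, due to Bianchini and Bonicatto \cite{bb20}.
\end{rem}

\noindent
The only consequence of Lemma \ref{chain} that we need is the following.

\begin{prop}\label{support}
Let $b\in L^1(0,T;BV_{loc})$ satisfy \eqref{sing}. Let $p,q\ge0$ be bounded and satisfy \eqref{ineq} on $[s,t]$, with coefficients $c,c'\in L^1(0,T;L^1_{loc})$ respectively. Then $q\chi_{\{p>0\}}$ satisfies \eqref{ineq} with coefficient $c'$, and with end values $q(s)\chi_{\{p(s)>0\}}$ and $q(t)\chi_{\{p(t)>0\}}$.
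\end{prop}
\begin{proof}
Extend $b,c,c'$ by zero outside $[s,t]$, and extend $p,q$ by their end values. Then \eqref{ineq} is equivalent to $\cC p\le cp$ on $\R^{1+n}$, and similarly for $q$. By \eqref{sing}, $\cC(p+\delta)\le cp+\delta\div b$, and likewise for $q+\delta$. Apply Lemma \ref{chain} to this pair and let $\delta\to0$. With $H(0,0)=0$, dominated convergence gives
$$\cC H(p,q)\le\frac{cq+c'p}{p+q}\,H(p,q).$$
Now replace $p$ by $kp$ and let $k\to\infty$. Then $H(kp,q)\uparrow q\chi_{\{p>0\}}$. The coefficient is bounded by $|c|+|c'|$ and tends to $c'$ on $\{p>0\}$.
\end{proof}

\noindent
Taking $q=1$ and $c'=\div b$, we see in particular that $\chi_{\{p>0\}}$ is a subsolution, whatever the coefficient $c$ is.

\section{Existence and Uniqueness}\label{secmain}

\noindent
We first reduce well-posedness to a statement about subsolutions, and then prove an a priori estimate for them.

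\begin{prop}\label{reduction}
Let $b\in L^1(0,T;BV_{loc})$ satisfy \eqref{sing}, and assume that $0$ is the only subsolution with zero datum. Then \eqref{tran} is well posed, and the solutions $u_k$ of the mollified problems converge to the solution in $L^1(0,T;L^1_{loc})$.
\end{prop}
\begin{proof}
If $p,q$ are subsolutions with $p_0q_0=0$, then $q\chi_{\{p>0\}}$ is a subsolution with zero datum, by Proposition \ref{support}. Hence $pq=0$.

Let $u,v$ be solutions with the same datum. Take $p=(u-\ell)^+$ and $q=(\ell-v)^+$ for every rational $\ell$. We get $u\le v$, and by symmetry $u=v$.

For existence, let $(\nu_{t,x})$ be the Young measure generated by a subsequence of $(u_k)$. For continuous $\beta\ge0$, the function $\beta(u_k)$ satisfies \eqref{sub} with $b_k$ in place of $b$. By \eqref{approx}, its weak-$*$ limit $\int\beta\,d\nu_{t,x}$ is a subsolution with datum $\beta(u_0)$. Take $\beta(s)=(s-\ell)^+$ and $\beta(s)=(\ell-s)^+$. It follows that, for a.e. $(t,x)$, there is no rational $\ell$ such that $\nu_{t,x}$ charges both $(-\infty,\ell)$ and $(\ell,\infty)$. So $\nu_{t,x}=\delta_{u(t,x)}$, the subsequence converges strongly to $u$, and $u$ is a solution. By uniqueness, the whole sequence converges.
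\end{proof}

\begin{prop}\label{estimate}
Let $0\le V\in C^1(\R^n)$ tend to $\infty$ at infinity, and suppose that
$$-b\cdot\nabla V\le g_1(t,x)+g_2(t),$$
where $g_1\in L^1((0,T)\times\R^n)$ and $g_2\in L^1(0,T)$ are nonnegative. Let $m,\lambda$ be positive, nondecreasing and absolutely continuous on $[0,T]$, and such that for a.e. $t$
$$\int_E\div b(t)\,dx\le m'(t)\qquad\text{whenever }E\subset\{V<1/\lambda(t)\},\ |E|\le m(t).$$
Put $G(t)=\int_0^tg_2$ and $\psi(t,x)=\big[\big(1-\lambda(t)(V(x)+G(t))\big)^+\big]^2$. If $p\le1$ is a subsolution with $\int p_0\,dx\le m(0)$, then for all $t\in[0,T]$
$$\int_{\R^n}p(t)\psi(t)\,dx\le m(t)\Big(1+2\int_0^t\frac{\lambda(s)}{m(s)}\|g_1(s)\|_{L^1}\,ds\Big).$$
\end{prop}
\begin{proof}
We have $0\le\psi\le1$, $\psi(t)=0$ outside $\{V<1/\lambda(t)\}$, and
$$\partial_t\psi+b\cdot\nabla\psi=-2\sqrt\psi\,\big(\lambda'(V+G)+\lambda(g_2+b\cdot\nabla V)\big)\le2\lambda g_1.$$
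Let $I(t)=m(t)^{-1}\int p(t)\psi(t)\,dx$. Lemma \ref{bathtub} gives $\int p\psi\div b\,dx\le m'\max\{1,I\}$ for a.e. $t$. Testing \eqref{ineq} with $\psi/m$, we obtain for $s<t$
$$I(t)-I(s)\le\int_s^t\Big(\frac{m'}m(1-I)^++\frac{2\lambda}m\|g_1\|_{L^1}\Big).$$
Note that $I(0)\le1$. Fix $t$ with $I(t)>1$, and let $s^*$ be the supremum of those $s<t$ for which $I(s)\le1$. Then $(1-I)^+=0$ on $(s^*,t)$. Letting $s$ tend to $s^*$ along points with $I(s)\le1$ gives the claim.
\end{proof}

\noindent
The proof is unchanged if $dx$ is replaced by $w\,dx$, with $w>0$ smooth, and $\div b$ by $\div b+b\cdot\nabla\log w$. One only has to multiply the test function by $w$. Hence the method also applies in the Gaussian setting of \cite{cjmo2}.

\begin{proof}[Proof of Theorem \ref{main}]
Given $\ez>0$, let $m:[0,T]\to(0,\ez)$ satisfy $m'\ge\omega_b(t,m)$. It is nondecreasing, because $\omega_b\ge0$. Using null sets $E$ in the definition of $\omega_b$, we get
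$$\int_0^T(\Div^sb(t))^+\big(B(0,e^{1/\ez})\big)\,dt\le m(T)<\ez.$$
Since $\ez$ is arbitrary, \eqref{sing} follows.

Let $p$ be a subsolution with zero datum, normalized so that $p\le1$. Take $V=\frac12\log(1+|x|^2)$ and $\lambda=m$. Condition \eqref{growth} provides $g_1$ and $g_2$, and $\{V<1/m\}\subset B(0,e^{1/m})$. So Proposition \ref{estimate} applies, and gives
$$\int_{\R^n}p(t)\Big[\big(1-\ez(V+G(T))\big)^+\Big]^2dx\le\ez\,\big(1+2\|g_1\|_{L^1((0,T)\times\R^n)}\big).$$
Letting $\ez\to0$ we get $p=0$. Proposition \ref{reduction} now gives the first assertion.

Finally, assume \eqref{osgood}. Replacing $\Theta(\tau)$ by $\int_1^2\Theta(s\tau)\,ds$, we may suppose that $\Theta$ is continuous. For $\ez<1$, define $m(t)$ by
$$\int_{m(t)}^{\ez/2}\frac{ds}{s\,\Theta(1/s)}=\int_t^T\kappa(s)\,ds.$$
The divergence of the integral in \eqref{osgood} makes $m$ well defined and positive, and $m'=\kappa\,m\,\Theta(1/m)$. Thus $\omega_b$ is a Kamke function.
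\end{proof}

\noindent
To prove Remark \ref{reaction}, let $p$ be the square of the difference of two bounded weak solutions with the same datum. By Ambrosio's theorem, $\cC p=(\div b-2c)p$ with zero datum. So $\chi_{\{p>0\}}$ is a subsolution with zero datum, and it vanishes by the proof above.

\begin{proof}[Proof of Corollary \ref{scales}]
By \eqref{holder}, \eqref{jensen} and \eqref{fubini}, condition \eqref{osgood} holds in the three cases with
$$\Theta(\tau)=\frac1{\phi_Y(1/\tau)},\qquad\Theta(\tau)=P^{-1}(P(s_0)+\tau),\qquad\Theta(\tau)=h(e^\tau),$$
respectively. The $L^\infty$ terms are absorbed because $\Theta\ge\Theta(1)>0$.

Under \eqref{loggrowth} we may take $V=\log\log(e^2+|x|^2)$ and $g_1=0$ in Proposition \ref{estimate}. Let $\lambda$ be a small constant. The set $\{V<1/\lambda\}$ is a fixed ball, on which the local hypothesis provides arbitrarily small barriers $m$, as in the previous proof. Hence $p\psi=0$ for every subsolution $p$ with zero datum. Let $\lambda\to0$ and apply Proposition \ref{reduction}.
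\end{proof}

\begin{proof}[Proof of Corollary \ref{bmo}]
The averages of $|\div b|$ on a ball are integrable in time. By the John--Nirenberg inequality \cite{jn61}, $\chi_{B(0,R)}\div b$ therefore satisfies (b) with $P(s)=e^s-1$. This settles the case \eqref{loggrowth}. If $n=1$, the average of $|\partial_xb(t)|$ on $(-R,R)$, $R\ge1$, is at most $C(\|\partial_xb(t)\|_{L^1(-1,1)}+\|\partial_xb(t)\|_{BMO})\log^+R$. So \eqref{loggrowth} holds automatically. The last assertion follows from Theorem \ref{counter}(iv).
\end{proof}

\section{Stability}\label{secstab}

\begin{proof}[Proof of Theorem \ref{quant}]
Fix $\delta>\|u_0\|_{L^r}^r$. Since $\phi_Y$ is nondecreasing, the relation
$$\int_\delta^{m(t)}\frac{\phi_Y(s)}s\,ds=\int_0^t\|F(s)\|_Y\,ds$$
defines $m$ on $[0,T]$, and $m'=\|F\|_Y\,m/\phi_Y(m)$. By \eqref{holder}, Proposition \ref{estimate} applies to $p=|u|^r$, with $V=\frac12\log(1+|x|^2)$ and any constant $\lambda>0$. Letting $\lambda\to0$ gives $\|u(t)\|^r_{L^r}\le m(t)$ for a.e. $t$. Now let $\delta\downarrow\|u_0\|_{L^r}^r$.

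For equality, take the field and the solution in Step 1 of Section \ref{seccounter}, with $m(t)=1+t$. There $u(t)$ is the characteristic function of a ball of measure $m(t)$, and $\div b\le F:=(m'/m)\,u$. Hence $\|u(t)\|_{L^r}^r=m(t)$ and $\|F(t)\|_Y=\phi_Y(m)\,m'/m$.
\end{proof}

\section{Flows}\label{secflow}

\noindent
In this section $b\in L^1(0,T;BV_{loc})$ satisfies \eqref{sing} and nothing else. A \emph{density} on $[0,t]$ is a bounded, compactly supported, weakly-$*$ continuous $\rho\ge0$ with $\cC\rho=0$. A finite measure $\eta$ on $C([0,t];\R^n)$ is \emph{admissible} if it is concentrated on absolutely continuous integral curves of $b$, and all its time marginals are bounded by $C\chi_{B(0,R)}dx$ for some $C,R$.

Restrictions and finite sums of admissible measures are admissible, and the marginals of an admissible measure form a density. Conversely, by the superposition principle \cite[Theorem 3.4]{ac14}, every density is the family of marginals of an admissible measure.

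Let $p$ be a subsolution or a density, let $\rho$ be a density on $[0,t]$, and let $0\le s<s'\le t$. Proposition \ref{support}, with $q=\rho$, $c'=0$ and a test function equal to $1$ on $\supp\rho$, shows that
\begin{equation}\label{nocross}
p(s)\rho(s)=0\quad\Longrightarrow\quad p(s')\rho(s')=0.
\end{equation}
Step 1 below is a variant of an argument of Ambrosio \cite{a04}; see also \cite{acf15}. The use of duality in Step 3 is in the spirit of Bouchut and Crippa \cite{bc06}.

\begin{proof}[Proof of Theorem \ref{flow}]
{\bf Step 1: Admissible curves are determined by their endpoints.} Let $\eta$ be admissible on $[0,t]$, and let $(\eta_x)$ be its disintegration with respect to $\gamma(t)=x$. Fix $s<t$ and a ball $B$. The restrictions of $\eta$ to $\{\gamma(s)\in B\}$ and to its complement have densities which are disjoint at time $s$. By \eqref{nocross}, they are disjoint at time $t$. So $\eta_x(\gamma(s)\in B)\in\{0,1\}$ for almost every endpoint $x$. Using rational $s$ and rational balls, we conclude that $\eta_x$ is a Dirac mass.

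Consequently, a density $\rho$ on $[0,t]$ yields a Borel family of solutions $X(\cdot,t,x)$ of \eqref{ode}, for a.e. $x\in\{\rho(t)>0\}$, such that
\begin{equation}\label{compress}
X(s,t,\cdot)_\sharp\big(\chi_{\{\rho(t)>1/k\}}dx\big)\le k\,\rho(s)\,dx\qquad\text{for all }s\in[0,t],\ k\ge1.
\end{equation}

\medskip\noindent
{\bf Step 2: The set of non-uniqueness.} Let $N$ be the essential union of the sets $\{p>0\}$, over all subsolutions $p$ with zero datum. Countably many $p$ suffice, and a weighted sum of them is a subsolution with zero datum which is positive exactly on $N$. By Proposition \ref{support}, $w=\chi_N$ is a subsolution with zero datum. Every such subsolution $p$ satisfies $p\le\|p\|_\infty w$, and so do its traces.

\medskip\noindent
{\bf Step 3: Densities fill the rest.} Fix $t\in(0,T]$. We claim that there are densities $\rho_j$ on $[0,t]$ such that the sets $\{\rho_j(t)>0\}$ cover $\{w(t)=0\}$, up to a null set.

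Choose $0\le g\in L^1(\R^n)$ which is positive exactly on $\{w(t)=0\}$. Write $L\varphi=\partial_s\varphi+b\cdot\nabla\varphi+\varphi\div b$. In $L^1((0,t)\times\R^n)\times L^1(\R^n)$, consider the convex cone of pairs
$$(-L\varphi-f_1,\ \varphi(t)-f_2),\qquad0\le\varphi\in C_c^\infty([0,t]\times\R^n),\quad f_1,f_2\ge0.$$
Suppose that $(0,g)$ is not in its closure. By the Hahn--Banach theorem there are bounded $p,v\ge0$ with $\int vg\,dx>0$ and
$$\int_{\R^n}v\,\varphi(t)\,dx\le\int_0^t\!\!\int_{\R^n}p\,L\varphi\,dx\,ds\qquad\text{for all }\varphi\ge0.$$
Then $p$, extended by zero after time $t$, is a subsolution with zero datum. Test functions supported near time $t$ show that $v\le p(t)\le\|p\|_\infty w(t)$. Thus $vg=0$, a contradiction. Hence, given $\ez>0$, there is $\varphi\ge0$ with
$$\|(L\varphi)^+\|_{L^1}<\ez,\qquad\|(g-\varphi(t))^+\|_{L^1}<\ez.$$

We now find a density below $\varphi$. Let $J_k(s,x)=\det\nabla_xX_k(s,t,x)$ and $e_k=\partial_s\varphi+\div(b_k\varphi)$. By \eqref{approx}, $\|e_k^+\|_{L^1}<\ez$ for large $k$. Put
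$$a_k(x)=\min_{0\le s\le t}\varphi(s,X_k(s,t,x))\,J_k(s,x),\qquad\rho^k(s)\,dx=X_k(s,t,\cdot)_\sharp(a_k\,dx).$$
Then $0\le\rho^k\le\varphi$, and $\rho^k$ solves the continuity equation for $b_k$ with final value $a_k$. Since $\partial_s[\varphi(s,X_k)J_k]=e_k(s,X_k)J_k$, we have
$$0\le\varphi(t,x)-a_k(x)\le\int_0^te_k^+(s,X_k)J_k\,ds,$$
and so $\|\varphi(t)-a_k\|_{L^1}<\ez$. A weak-$*$ limit of $\rho^k$ is a density $\rho\le\varphi$ with $\|\varphi(t)-\rho(t)\|_{L^1}\le\ez$. Therefore $\int_{\{\rho(t)=0\}}g\,dx\le2\ez$. The claim follows by taking $\ez=1/j$.

\medskip\noindent
{\bf Step 4: $\chi_N$ is a solution.} A density on $[0,t]$, extended by zero after $t$, satisfies \eqref{ineq} with $c=0$. Let $S$ be the essential union of the sets $\{\rho>0\}$, over all $t$ and all such densities. As in Step 2, $\chi_S$ is a subsolution with a datum which is at most $1$, and hence also with datum $1$.

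By \eqref{nocross}, $w\rho=0$ for each density, so $|S\cap N|=0$. On the other hand $\rho\le\|\rho\|_\infty\chi_S$. By Step 3, for every $t$ the trace of $\chi_S$ is positive a.e. on $\{w(t)=0\}$. Thus $\chi_S=1-\chi_N$ a.e. For $\beta\ge0$, the function $\beta(\chi_N)=\beta(1)\chi_N+\beta(0)\chi_S$ is then a subsolution with datum $\beta(0)$. So $\chi_N$ is a solution with zero datum.

\medskip\noindent
{\bf Step 5: Conclusion.} By Step 4 and Proposition \ref{reduction}, the problem is well posed if and only if $|N|=0$. If $|N|=0$, then $w(t)=0$ for all $t$. Step 3 and \eqref{compress} provide a regular backward flow from time $t$: for each $x$, use the first $j$ with $\rho_j(t,x)>0$.

Conversely, let $X$ be a regular backward flow from time $t$. Subdividing the sets $A_k$, we may assume that $X$ is bounded on $[0,t]\times A_k$. The law of $X(\cdot,t,x)$ under $\chi_{A_k}dx$ is then admissible, and its density equals $\chi_{A_k}$ at time $t$. By \eqref{nocross}, $w(t)=0$ on each $A_k$. If this holds for every $t$, then $|N|=0$.

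Two flows from the same time agree a.e., by Step 1 applied to the sum of their laws on $A_k\cap A'_j$. Finally, let $u$ be the solution, and let $t$ be such that the traces of $(u-\ell)^\pm$ agree with their slices for all rational $\ell$. Apply \eqref{nocross} to $p=(u-\ell)^+$ and to the law of $X$ on $A_k\cap\{u_0(X(0,t,\cdot))\le\ell\}$. We get $u(t)\le\ell$ a.e. on this set. The same argument with $(\ell-u)^+$ gives the opposite bound. Hence $u(t)=u_0(X(0,t,\cdot))$ a.e.
\end{proof}

\section{Counterexamples}\label{seccounter}

\noindent
In the first three examples a ball grows out of a point. In the fourth, a thin tube brings mass from infinity in finite time. Throughout, $g$ is a bounded smooth function which vanishes on $(-\infty,0]$ and is positive on $(0,\infty)$.

\begin{proof}[Proof of Theorem \ref{counter}]
{\bf Step 1: Proof of (i).} Let $m\ge0$ be nondecreasing and absolutely continuous on $[0,T]$, with $m(T)>0$. Write $s(x)=|B(0,|x|)|$. Let $\chi$ be smooth, nonincreasing and compactly supported on $[0,\infty)$, with $\chi=1$ on $[0,m(T)]$. Put $b(t,\cdot)=0$ if $m(t)=0$, and otherwise
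$$b(t,x)=\frac{m'(t)\,\chi(s(x))}{n\max\{m(t),s(x)\}}\,x.$$
Then $|b|\le Cm'm^{1/n-1}$ and $\|\nabla b(t)\|_{L^1}\le Cm'(1+|\log m|)$. Both bounds are integrable in time, so $b\in L^1(0,T;W^{1,1}\cap L^\infty)$. Since $x\cdot\nabla s=ns$,
$$\div b=\frac{m'}m\,\chi_{\{s<m\}}+m'\chi'(s)\le\frac{m'}m\,\chi_{\{s<m\}}.$$
The function $u=\chi_{\{s(x)<m(t)\}}$ is a weak solution. Indeed, let $\phi\in C_c^\infty(\R^n)$. For a.e. $t$ with $m(t)>0$, both $\frac d{dt}\int u\phi\,dx$ and $\int u\div(b\phi)\,dx$ equal $m'(t)$ times the average of $\phi$ on the sphere $\{s=m(t)\}$.

Now let $\omega$ be as in (i). It is locally Lipschitz in $m>0$, with constants integrable in $t$, and $\omega(t,m)\le\omega(t,1)(1+m)$. So $m'=\omega(t,m)$ has a unique solution $m_\delta$ on $[0,T]$ with $m_\delta(0)=\delta>0$. As $\delta\downarrow0$, these solutions decrease to an absolutely continuous $m$ with $m(0)=0$, and $m'=\omega(t,m)$ a.e. on $\{m>0\}$. Since $\omega$ is not a Kamke function, $m(T)>0$. With this $m$, the solution $u$ is nonzero and has zero datum. If $|E|\le\mu$ and $m(t)>0$, then
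$$\int_E\div b\,dx\le\omega(t,m(t))\min\{1,\mu/m(t)\}\le\omega(t,\mu),$$
by the two monotonicity assumptions. Thus $\omega_b\le\omega$.

\medskip\noindent
{\bf Step 2: Proof of (ii).} Let $\chi\in C_c^\infty(B(0,2))$ equal $1$ on $B(0,1)$, and let $0\ne\zeta\in C_c^\infty(B(0,1))$. Put
$$b(t,x)=\frac xt\,\chi\Big(\frac xt\Big),\qquad u(t,x)=\zeta\Big(\frac xt\Big).$$
The field is bounded, and $|\nabla b|\le Ct^{-1}\chi_{B(0,2t)}$. Hence $\nabla b\in L^1(0,T;L^1)$, and
$$\int_0^T\|\nabla b(t)\|_Y\,dt\le C\int_0^T\phi_Y(|B(0,2t)|)\,\frac{dt}t<\infty.$$
The function $u$ is a classical solution for $t>0$, and $u(t)\to0$ in $L^1$ as $t\to0$.

\medskip\noindent
{\bf Step 3: Proof of (iii).} Let $f(r)=P^{-1}(r^{-1/2})$. Since $P^{-1}$ is concave near infinity, there is $r_0\in(0,1)$ such that $r|f'(r)|\le f(r)\le Cr^{-1/2}$ for a.e. $r<r_0$. Put
$$b(x)=x\,f(|x|)\,(1-|x|/r_0)^+.$$
This field is continuous, belongs to $W^{1,1}$, and satisfies $|\nabla b|\le Cf(|x|)\chi_{B(0,r_0)}$. As $P(f(|x|))=|x|^{-1/2}$ is locally integrable, $|\nabla b|\in L^P$. By \eqref{fubini},
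$$\tau(r)=\int_0^r\frac{ds}{s\,f(s)\,(1-s/r_0)}$$
is finite for $r<r_0$. It tends to $0$ as $r\to0$, and to $\infty$ as $r\to r_0$. The function $u=g(t-\tau(|x|))$, extended by zero for $|x|\ge r_0$, is bounded and belongs to $W^{1,1}((0,T)\times\R^n)$. It solves the equation a.e., because $b\cdot\nabla\tau(|x|)=1$. So it is a nonzero weak solution with zero datum.

\medskip\noindent
{\bf Step 4: The field for (iv).} We first regularize $h$. Let $k(\ell)=\min\{h(e^\ell),\ell\}$ for $\ell>0$, and let $K(\ell)=\int k(s\ell)\phi(s)\,ds$, where $0\le\phi\in C_c^\infty(1/2,1)$ has integral $1$. Then $K$ is smooth, $k(\ell/2)\le K(\ell)\le k(\ell)$, and $0\le K'\le Ck(\ell)/\ell\le C$. For $r\ge e$, the function $h_0(r)=K(\log r)$ therefore satisfies
$$h_0(r)\le\min\{h(r),\log r\},\qquad\int_e^\infty\frac{dr}{r\log r\,h_0(r)}<\infty.$$
Let $d=n-1$ and $x=(r,y)\in\R\times\R^d$. Define the speed and the width of the tube by
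$$v(r)=r\log r\,h_0(r),\qquad v\,w^d=(\log r)^{-2}.$$
Then $v$ increases and $w$ decreases. Fix $r_0\ge e$ such that $w^d\le1/r$ for $r\ge r_0$. Logarithmic differentiation gives
\begin{equation}\label{width}
v'+2h_0=-d\,\frac{v\,w'}w.
\end{equation}
Let $\eta:\R\to[0,1]$ be smooth, with $\eta=0$ on $(-\infty,0]$ and $\eta=1$ on $[1,\infty)$. Let $\chi\in C_c^\infty(\{|y|<2\})$ equal $1$ for $|y|\le1$. For $r\ge r_0$ put
$$L=-\log r-2d\log|y|,\qquad D=2h_0\,\eta(L/h_0),\qquad A=\frac vd\,y\,\chi(y/w).$$
If $|y|\le w$, then $L\ge\log r\ge h_0$, so $D=2h_0$. In particular $D$ is smooth. Also, $D=0$ for $|y|\ge r^{-1/(2d)}$.

Take a smooth $\xi:\R\to[0,1]$ which is positive exactly for $r>r_0$ and equals $1$ for $r\ge r_0+1$. Define
$$b=\xi(r)\Big(-\div_yA,\ \partial_rA+\frac{D}{d}\,y\Big)\qquad\text{for }r\ge r_0.$$
Put $b=0$ for $|r|\le r_0$, and extend it by the reflection $b(-r,y)=(-b_1,b')(r,y)$. This is a smooth autonomous field on $\R^n$.

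\medskip\noindent
{\bf Step 5: Growth and divergence.} By \eqref{width}, $0\le v'w\le d\,v|w'|$. Hence $|\div_yA|+|\partial_rA|\le Cv(1+|w'|)\chi_{\{|y|\le2w\}}$, and
$$\int_{\R^n}\frac{|b|}{1+|x|}\,dx\le C\int_{r_0}^\infty\Big(\frac{1+|w'|}{r\log^2r}+\frac{\log r}{r^{3/2}}\Big)dr<\infty,$$
because $w$ is positive and decreasing.

The field $(-\div_yA,\partial_rA)$ is divergence free, and $y\cdot\nabla_yD=-4d\,\eta'(L/h_0)$. So, for $r\ge r_0$,
$$\div b=\xi\,\big(D-4\eta'(L/h_0)\big)-\xi'\div_yA.$$
Extend $h_0$, $L$ and $D$ to $\R^n$ by
$$h_0=K(\max\{\log|r|,\log r_0\}),\qquad L=-\log|r|-2d\log|y|,\qquad D=2h_0\,\eta(L/h_0).$$
Then $\div b-D\in L^\infty(\R^n)$. The functions $\log|r|$ and $\log|y|$ belong to $BMO(\R^n)$. The function $K$ is Lipschitz, and so is $(a,l)\mapsto a\,\eta(l/a)$ on $\{a>0\}$. Hence $D\in BMO$, and $\div b\in BMO$. Moreover $|\div b|\le2h_0+C\le C_0\,h(|x|)$, since $h\ge h(0)>0$.

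\medskip\noindent
{\bf Step 6: The solution.} In the tube $\{r>r_0,\ |y|<w(r)\}$, formula \eqref{width} gives
$$b=-\xi v\,\Big(1,\frac{w'}w\,y\Big).$$
Thus $b\cdot\nabla(y/w)=0$ there. The function
$$\tau(r)=\int_r^\infty\frac{ds}{\xi(s)v(s)}$$
is finite by the choice of $h_0$, and satisfies $b\cdot\nabla\tau=1$ in the tube. It tends to $0$ as $r\to\infty$, and to $\infty$ as $r\downarrow r_0$. Take $0\ne\zeta\in C_c^\infty(\{|y|<1\})$, and put
$$u(t,r,y)=g(t-\tau(r))\,\zeta\big(y/w(r)\big)\quad\text{for }r>r_0,\qquad u=0\quad\text{for }r\le r_0.$$
This is a bounded $C^\infty$ solution on $[0,\infty)\times\R^n$. It vanishes at $t=0$, and is not identically zero at any $t>0$. Replacing $b$ by $b/C_0$ and $u(t,\cdot)$ by $u(t/C_0,\cdot)$, we obtain (iv).
\end{proof}

\end{document}
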